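\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\B}{\mathfrak B}
\newcommand{\p}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
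\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[A logarithmic range for the Chen ranks formula]
{Resonance, incidence bounds, and a logarithmic range for the Chen ranks formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the fundamental group of the complement of an arrangement $\A$ of $n$ complex hyperplanes, and let $h_r$ count the $r$-dimensional components of the projective resonance variety of $\A$. We show that the Chen ranks of $G$ satisfy
\[
\theta_k(G)=(k-1)\sum_{r\ge1}h_r\binom{r+k-1}{k}\qquad\text{for all }k\ge C\log n,
\]
where $C$ is an absolute constant. Suciu conjectured this formula for large $k$, and Aprodu, Farkas, Raicu and Suciu recently proved it for $k\ge n-1$. The logarithmic bound also holds for the linear strand of the resolution of the Orlik--Solomon algebra, and for the regularity of the linearized Alexander invariant. The only geometric input is the complex Szemer\'edi--Trotter theorem. The proof therefore applies to all matroids whose rank two flats have bounded size, and for these we show that the order $\log n$ is optimal.
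\end{abstract}

\maketitle

\section{Introduction}

\subsection{Resonance}
Let $\A$ be a central arrangement of $n\ge2$ hyperplanes in $\C^\ell$. The complex cohomology ring of its complement is the Orlik--Solomon algebra $A=E/I$, a quotient of the exterior algebra $E$ on one generator for each hyperplane \cite{OS}. Falk's \emph{resonance variety} $\RR^1(\A)\subset\PP(E_1)$ consists of the points $[a]$ for which there is a $b\in E_1$ with $0\ne a\wedge b\in I_2$; see \cite{Fa}.

Call a subspace $L\subset E_1$ \emph{isotropic} if $\bigwedge^2L\subset I_2$. By work of Cohen--Suciu \cite{CScv} and Libgober--Yuzvinsky \cite{LY}, $\RR^1(\A)$ is the disjoint union of the projectivizations of the maximal isotropic subspaces of dimension at least two. We call these subspaces the \emph{components}, and we write $h_r$ for the number of components $L$ with $\dim\PP(L)=r$. Falk and Yuzvinsky \cite{FY} described the components in terms of multinets.

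\subsection{Chen ranks and linear syzygies}
Let $G$ be the fundamental group of the complement. Its \emph{Chen ranks} $\theta_k(G)$ are the ranks of the lower central series quotients of $G/G''$. Papadima and Suciu \cite{PS} identified them with the Hilbert function of the linearized Alexander invariant $\B$, a graded module over a polynomial ring which is now also called the Koszul module of $\A$. Schenck and Suciu \cite{SS} identified them with the linear strand of the resolution of $A$ over $E$. Thus
\begin{equation}\label{eq:three}
\theta_k(G)=\dim\B_k=\dim\Tor^E_{k-1}(A,\C)_k\qquad\text{for }k\ge2.
\end{equation}

Each component $L$ gives a quotient $\B(L)$ of $\B$, which is the linearized Alexander invariant of a free group of rank $\dim L$. Together these give a map
\begin{equation}\label{eq:psi}
\Psi\colon\B\longrightarrow\bigoplus_L\B(L).
\end{equation}
In any degree $k\geq 2$ in which $\Psi$ is bijective, we obtain the \emph{Chen ranks formula}
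\begin{equation}\label{eq:chen}
\theta_k(G)=(k-1)\sum_{r\ge1}h_r\binom{r+k-1}{k}.
\end{equation}

\subsection{The range of the formula}
Suciu \cite{Su} originally conjectured \eqref{eq:chen} for all $k\ge4$. Schenck and Suciu \cite{SS} found that the Ceva arrangement of nine lines requires $k\ge5$. They restated the conjecture for $k\gg0$, proved one inequality, and observed that the threshold is governed by the regularity of $\B$. Two problems remained: to prove the formula, and to find where it starts to hold.

The first problem is solved. Cohen and Schenck \cite{CS} proved the asymptotic formula under a reducedness hypothesis on the resonance scheme. Their verification of this hypothesis was incomplete for non-essential components (see \cite{AFRS2}). Aprodu, Farkas, Raicu and Suciu recast the hypothesis as a linear condition, \emph{separability} \cite{AFRS1}, and proved it for all arrangements \cite{AFRS3}.

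For the second problem, the same authors showed that \eqref{eq:chen} holds for $k\ge n-1$ \cite{AFRS2,AFRS3}. This bound is valid for every Koszul module on $n$ variables with isotropic and separable resonance, and in that generality it is sharp \cite{AFPRW}. A better bound must therefore use something special about arrangements.

\subsection{Outline and results}
We show that for arrangements the threshold is exponentially smaller.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. For every central arrangement of $n\ge2$ complex hyperplanes, the map $\Psi$ is bijective in all degrees $k\ge C\log n$. In particular, for these $k$,
\[
\theta_k(G)=\dim\Tor^E_{k-1}(A,\C)_k=(k-1)\sum_{r\ge1}h_r\binom{r+k-1}{k}.
\]
\end{thm}

It follows that $\B$ has regularity $O(\log n)$, and that the ideal of $\RR^1(\A)$ is generated in degrees $O(\log n)$; see Corollary \ref{cor:reg}. The objects $\B$, $\Psi$ and $h_r$ make sense for any simple matroid, and in that setting we can determine the true order of the threshold.

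\begin{thm}\label{matroid}
Fix $\mu\ge3$, and consider simple matroids on $n$ elements whose rank two flats have at most $\mu$ elements.
\begin{enumerate}
\item The map $\Psi$ is bijective in all degrees $k\ge C_\mu\log n$, where $C_\mu$ depends only on $\mu$.
\item For each $m\ge1$ there is such a matroid, with $n=3\cdot5^m$, for which $\dim\B_{k}$ exceeds the right side of \eqref{eq:chen} at $k=m+2$.
\end{enumerate}
\end{thm}

We do not decide whether complex arrangements admit a threshold independent of $n$; an obstacle is described in \S\ref{ss:uniform}. The constant $C$ is effective but very large, so for small $n$ the bound of \cite{AFRS3} is better.

The idea of the proof is as follows. Take a quotient $M$ of $\B$ that survives to high degree. If multiplication by a linear form $v$ shrinks $M$ by a fixed proportion without killing it, replace $M$ by $vM$. This can happen only $O(\log n)$ times. We then reach a \emph{stable} module, on which each linear form is either zero or nearly injective in the lowest degree. The main point is that a stable module has a bounded number of generators. Near injectivity then becomes injectivity, which forces the module to live on a single component.

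In \S\ref{s:mod} we collect the algebra of $\B$ and its quotients. In \S\ref{s:inc} we derive two rank estimates from the Szemer\'edi--Trotter theorem. These are applied to stable modules in \S\ref{s:stable}. Theorem \ref{main} is proved in \S\ref{s:proof}, and Theorem \ref{matroid} in \S\ref{s:disc}.

Several ingredients are adapted from earlier work. The matrix argument in Lemma \ref{lem:LY} is that of Libgober and Yuzvinsky \cite{LY}. The dyadic count in Lemma \ref{lem:ST} follows the proof of Beck's theorem \cite{Beck}. The trace estimates in \S\ref{s:inc} are modeled on the rank bounds for design matrices in \cite{BDWY,DSW,DGOS}. The passage to a stable module is an algebraic analogue of a density increment, and of the conditioning step in \cite{BRS}.

\section{The linearized Alexander invariant and its quotients}\label{s:mod}

Only flats of rank at most two matter here. After taking a generic plane section, we regard $\A$ as a set of $n$ lines in $\PP^2$. A \emph{point} always means an intersection point, and is identified with the set of lines through it. Thus $u\in X$ says that the line $u$ passes through the point $X$. Two distinct lines $u,s$ meet in the point $u\cap s$.

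\subsection{Brackets}
Let $V=E_1^*$, with basis $(x_u)_{u\in\A}$, and let $S=\Sym V$. For a set of lines $X$ and $a\in E_1$, put $x_X=\sum_{u\in X}x_u$, $a_u=a(x_u)$ and $a_X=a(x_X)$. The space $I_2$ is the annihilator of the elements $x_u\wedge x_X$, with $X$ a point and $u\in X$. In particular,
\begin{equation}\label{eq:crit}
a\wedge b\in I_2\iff a_ub_X=a_Xb_u\ \text{ for all points $X$ and all $u\in X$}.
\end{equation}
The condition at $X$ holds if $a_X=b_X=0$. It also holds if the restrictions of $a$ and $b$ to $X$ are linearly dependent.

The $S$-module $\B$ is generated in degree $2$ by brackets $[v,w]$, bilinear and alternating in $v,w\in V$, subject to the relations
\begin{align}
v[w,w']&=w[v,w']-w'[v,w],\label{eq:jac}\\
[x_u,x_X]&=0\qquad\text{for every point $X$ and every $u\in X$}.\label{eq:hol}
\end{align}
This is the presentation in \cite[\S2.2]{SS}. A \emph{quotient} will mean a nonzero graded quotient $M$ of $\B$. We attach the following objects to $M$, with all brackets taken in $M_2$.
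\begin{itemize}
\item The centralizers $\Cen(v)=\{w\in V: [v,w]=0\}$. For a line $u$ we write $\Cen(u)=\Cen(x_u)$, and we put $r_u=\dim[x_u,V]$.
\item The center $Z=\bigcap_v\Cen(v)$, and its annihilator $T(M)\subset E_1$. Note that $\dim T(M)\ge2$, and that $x_\A\in Z$ by \eqref{eq:hol}.
\item The \emph{support} $\cS=\{u\in\A: x_u\notin Z\}$.
\item The space $D=\{v\in V: vM=0\}$. By \eqref{eq:jac}, $Z\subset D$. A line $u$ is \emph{dead} if $x_u\in D$, and \emph{live} otherwise. The same words apply to a point $X$, using $x_X$.
\item For each point $P$, the span $M^P\subset M_2$ of the brackets $[x_u,x_{u'}]$ with $u,u'\notin P$.
\end{itemize}

\begin{lemma}\label{lem:id}
For all $v\in V$ the following hold.
\begin{enumerate}
\item[(a)] $v[\Cen(v),\Cen(v)]=0$.
\item[(b)] If $w\in\Cen(v)$, then $v[w,w']=w[v,w']$ for all $w'\in V$.
\item[(c)] $v[D,D]=0$.
\item[(d)] $v[\Cen(v)\cap D,V]=0$.
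\end{enumerate}
\end{lemma}
\begin{proof}
Each statement is immediate from \eqref{eq:jac}.
\end{proof}

\begin{lemma}\label{lem:MP}
Let $P$ and $Q$ be distinct points.
\begin{enumerate}
\item[(a)] If $u\notin P$, then $[x_u,V]$ is spanned by the $[x_u,x_{u'}]$ with $u'\notin P$.
\item[(b)] $M^P+M^Q=M_2$.
\item[(c)] If $M^X=0$ for some point $X$, then $T(M)$ is isotropic.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s\in P$, then $s$ is the only line through $u\cap s$ that passes through $P$. So (a) follows from \eqref{eq:hol}. Of any two distinct lines, one misses $P$ or $Q$; hence (a) implies (b). In (c), part (a) shows that $\cS\subset X$. The vectors of $T(M)$ are therefore supported on $X$ and have coordinate sum zero, and \eqref{eq:crit} applies.
\end{proof}

\subsection{Quotients without torsion in degree two}
The next lemma recovers the multinet structure from a module.

\begin{lemma}\label{lem:LY}
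Let $M$ be a quotient with $M_3\ne0$, such that every $v\in V\setminus D$ is injective on $M_2$. Let $\cX$ be the set of points that lie on two lines with nonzero bracket. There is a partition of $\cS$ into blocks $\pi$, and there are vectors $m^\pi\in E_1$, positive on $\pi$, zero off $\pi$, and of coordinate sum $1$, with these properties.
\begin{enumerate}
\item[(i)] Lines in different blocks meet in a point of $\cX$.
\item[(ii)] For $X\in\cX$, the number $m^\pi_X$ is positive and independent of $\pi$.
\item[(iii)] If $b$ is supported on $\cS$ and $\sum_{X\in\cX,\,X\ni u}b_X=b_\A$ for all $u\in\cS$, then $b$ is a linear combination of the $m^\pi$.
\item[(iv)] The space $L_0=\{\sum c_\pi m^\pi:\sum c_\pi=0\}$ is isotropic and contains $T(M)$.
\end{enumerate}
The blocks and the vectors $m^\pi$ are determined by $\cS$ and $\cX$.
\end{lemma}
\begin{proof}
Since $M_3\neq0$, there is a live line. So $[D,D]=0$ by Lemma \ref{lem:id}(c). Let $X\in\cX$. By Lemma \ref{lem:id}(a), $x_X$ kills a nonzero bracket, so $x_X\in D$. Since $[D,D]=0$, some line through $X$ is live, and Lemma \ref{lem:id}(d) gives $x_X\in Z$. Thus every $a\in T(M)$ is supported on $\cS$ and satisfies $a_\A=0$ and $a_X=0$ for $X\in\cX$.

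Join two lines of $\cS$ if they meet outside $\cX$, and let the blocks be the connected components of this graph. Then (i) holds. If $u,u'$ are joined, then $x_u[x_{u'},w]=x_{u'}[x_u,w]$ for all $w$. If $u$ is live, it follows that $u'$ is live, since it is not central, and that $\Cen(u)=\Cen(u')$. So a block consists of dead lines, or of live lines with a common centralizer. In both cases all brackets within the block vanish. Hence there are at least two blocks.

Let $Q$ be the real symmetric matrix, indexed by $\cS$, of the quadratic form $\sum_{X\in\cX}b_X^2-b_\A^2$. Its off-diagonal entries are $-1$ for joined pairs and $0$ otherwise. So $Q$ is a direct sum of irreducible matrices $Q_\pi$. By the Perron--Frobenius theorem, the least eigenvalue $\lambda_\pi$ of $Q_\pi$ is simple and has a positive eigenvector $m^\pi$, which we normalize to have sum $1$. We have $T(M)\subset\ker Q$, and each line of $\cS$ is in the support of some vector of $T(M)$. Hence $\lambda_\pi\le0$. For $\pi\ne\pi'$, evaluating the form on $m^\pi-m^{\pi'}$ gives
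\[
0\le\sum_{X\in\cX}(m^\pi_X-m^{\pi'}_X)^2=\lambda_\pi\|m^\pi\|^2+\lambda_{\pi'}\|m^{\pi'}\|^2\le0.
\]
This proves (ii), and shows that the $m^\pi$ span $\ker Q$, which is (iii). In particular $T(M)\subset L_0$. Finally, let $a,b\in L_0$. At a point of $\cX$ we have $a_X=b_X=0$. Any other point meets at most one block, so there the restrictions of $a$ and $b$ are dependent. By \eqref{eq:crit}, $L_0$ is isotropic.
\end{proof}

\subsection{The modules $\B(L)$}
Let $L$ be isotropic of dimension $r+1\ge2$. Put $U_L=L^\perp\subset V$, let $\p_L$ be the ideal generated by $U_L$, and define
\[
\B(L)=\B/(\p_L\B+S[U_L,V]).
\]
Since $L$ is isotropic, the relations \eqref{eq:hol} become trivial. So $\B(L)$ is the second syzygy module in the Koszul complex of $S/\p_L$, and there is an embedding
\begin{equation}\label{eq:emb}
\B(L)\hookrightarrow(V/U_L)\otimes S/\p_L,\qquad[v,w]\mapsto\bar w\otimes\bar v-\bar v\otimes\bar w.
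\end{equation}
Thus $\B(L)$ is torsion-free over $S/\p_L$, and $T(\B(L))=L$. It has depth at least two and a linear resolution over $S$, and $\dim\B(L)_k=(k-1)\binom{r+k-1}{k}$ for $k\geq2$. Any quotient $M$ with $T(M)\subset L$ is killed by $\p_L$.

Part (a) of the next proposition is due to Libgober and Yuzvinsky \cite{LY}. Part (b) is the separability theorem \cite[Theorem 1.2]{AFRS3}. We include proofs, close to the original ones, because we also need both statements for matroids.

\begin{prop}\label{prop:sep}
\begin{enumerate}
\item[(a)] There are finitely many maximal isotropic subspaces of dimension at least two. They meet pairwise in $0$, and their projectivizations cover $\RR^1(\A)$.
\item[(b)] Each of them satisfies $(L\wedge E_1)\cap I_2=\bigwedge^2L$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $[a]\in\RR^1(\A)$ and $F=\{b: a\wedge b\in I_2\}$. Let $v\in V$ act on $M=(F/\C a)^*\otimes t^2\C[t]$ as multiplication by $a(v)t$, and let $[v,w]$ be the functional $b\mapsto(a\wedge b)(v,w)$, times $t^2$. This makes $M$ a quotient with $T(M)=F$. By Lemma \ref{lem:LY}, $F$ is isotropic. It is therefore the only maximal isotropic subspace containing $a$. Next, apply Lemma \ref{lem:LY} to $\B(L)$, for $L$ maximal. We get $L=L_0$, so $L$ is determined by the finite data $(\cS,\cX)$.

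(b) Keep the notation of Lemma \ref{lem:LY} for $\B(L)$. Write $\zeta\in(L\wedge E_1)\cap I_2$ as $\zeta=\sum_\pi m^\pi\wedge b^\pi$, with $\sum_\pi b^\pi=0$. We show that each $b^\pi$ lies in $L$. For every point $X$ and $u\in X$,
\begin{equation}\label{eq:zeta}
\sum_\pi\bigl(m^\pi_ub^\pi_X-m^\pi_Xb^\pi_u\bigr)=0.
\end{equation}
Taking $X\in\cX$ and $u\in X\cap\pi$, and using (ii), we get $b^\pi_X=0$. From $\zeta(x_\A,\cdot)=0$ we get $b^\pi_\A=0$.

Let $\cS'$ be the set of lines outside $\cS$ that meet $\cS$ only in points of $\cX$, and let $u\notin\cS\cup\cS'$. We have $\sum_{X\ni u}m^\pi_X=1$ for every $\pi$. The contribution of $\cX$ to this sum is independent of $\pi$, and is less than $1$ for some $\pi$. So $u$ meets every block $\pi$ at some point outside $\cX$, and there \eqref{eq:zeta} gives $b^\pi_u=0$.

Thus $b=b^\pi$ is a sum $b'+b''$, with $b'$ supported on $\cS$ and $b''$ on $\cS'$. For $u\in\cS$, summing over the points of $\cX$ on $u$ gives $\sum b'_X=-\sum b''_X=-b''_\A=b'_\A$. By (iii), $b'$ is a combination of the block vectors. No line of $\cS'$ passes through a point outside $\cX$ that meets $\cS$. Hence \eqref{eq:crit} shows that $a\wedge b\in I_2$ for all $a\in L$. By maximality, $b\in L$.
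\end{proof}

\begin{cor}\label{cor:p2}
Let $L$ be a component. The kernel of $\B\to\B(L)$ equals $\p_L\B$ in degrees at least $3$, and equals $\p_L^2\B$ in degrees at least $4$.
\end{cor}
\begin{proof}
Write $U=U_L$. Taking annihilators in Proposition \ref{prop:sep}(b) gives $[U,V]=[U,U]$ in $\B_2$. By \eqref{eq:jac}, $V[U,U]\subset U[U,V]=U[U,U]$ and $U[V,V]\subset V[U,V]\subset U[U,U]$. So the kernel in degree $i+2$ is $U^i[U,U]$.
\end{proof}

\section{Incidences and rank estimates}\label{s:inc}

In this section $\cS$ is an arrangement of $N\ge2$ lines in $\PP^2$. Points are intersection points of $\cS$, and $\abs X$ is the multiplicity of $X$. We prove two estimates of the same kind. Both say that if vectors are attached to the lines, or to pairs of lines, and their sums over the points of each single line span a small space, then the total span is controlled.

\subsection{Rich points}
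We use the Szemer\'edi--Trotter theorem over $\C$, due to T\'oth \cite{To} and Zahl \cite{Za}: \emph{$p$ points and $q$ lines in the complex plane have $O(p^{2/3}q^{2/3}+p+q)$ incidences.} A standard consequence is that, for $t\ge2$, the arrangement $\cS$ has $O(N^2/t^3+N/t)$ points of multiplicity at least $t$.

Given $\delta>0$ and a line $u$, let $\rho_m(u)$ be the sum of $\abs X$ over the points $X$ on $u$ with $m<\abs X\le\delta N$.

\begin{lemma}\label{lem:ST}
For each $\gamma\in(0,1)$ there are $\delta\in(0,\gamma]$ and $m_0\ge2$, depending only on $\gamma$, such that for every real $m\ge m_0$, fewer than $\gamma N/m$ lines $u$ satisfy $\rho_m(u)>\gamma N$.
\end{lemma}
\begin{proof}
Suppose that there are $q\ge\gamma N/m$ such lines. Let $t$ run over the numbers $2^im<\delta N$, $i\ge0$; there are at most $\delta N/m$ of them. Let $p_t$ be the number of points with $t<\abs X\le2t$. Counting incidences between these points and the $q$ lines, we find, up to absolute constants,
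\[
\gamma Nq\lesssim\sum_tt\bigl(p_t^{2/3}q^{2/3}+p_t+q\bigr)
\lesssim q^{2/3}\Bigl(\frac{N^{4/3}}m+\delta^{1/3}N\Bigr)+\frac{N^2}{m^2}+\frac{\delta N^2}m+\delta Nq.
\]
Divide by $Nq$, and use $q\geq1$ and $N/(qm)\le1/\gamma$. This gives
\[
\gamma\lesssim(\gamma m^2)^{-1/3}+\delta^{1/3}+(\gamma m)^{-1}+\delta/\gamma+\delta,
\]
which is false if $\delta$ is small and $m_0$ is large.
\end{proof}

This is the only place in the paper where we use that the lines lie in a complex plane.

\subsection{Weights and projections}\label{ss:proj}
Fix $\gamma$, $\delta$ and $m_0$ as in Lemma \ref{lem:ST}. Call a point \emph{big} if $\abs X>\delta N$. Counting pairs of lines shows that there are at most $2\delta^{-2}$ big points.

A \emph{flag} is a pair $(s,X)$ with $s\in X$. Let $\omega\colon\cS\to\Z_{\ge0}$ be a function that takes each positive value at most once. Write $\tp(s,X)$ for the subset of $X\setminus\{s\}$ on which $\omega$ is largest. Call the flag \emph{good} if $X$ is not big, and either $\abs X\le m_0$ or $\omega$ is nonzero somewhere on $X\setminus\{s\}$. For a good flag, either $\tp(s,X)$ is a single line, or $\tp(s,X)=X\setminus\{s\}$ and $\abs X\le m_0$. We say that $s$ \emph{sees} $u$ if $(s,u\cap s)$ is good and $u\in\tp(s,u\cap s)$.

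\begin{lemma}\label{lem:see}
The function $\omega$ can be chosen so that, for every line $u$, at most $2\gamma N$ of the lines meeting $u$ at points that are not big fail to see $u$.
\end{lemma}
\begin{proof}
Let $\cU=\{u:\rho_{m_0}(u)>\gamma N\}$, so that $q=\abs\cU<\gamma N/m_0$. Put $m_i=\gamma N/(q-i+1)>m_0$ for $1\leq i\leq q$. By Lemma \ref{lem:ST}, any set of $q-i+1$ lines contains a line with $\rho_{m_i}\le\gamma N$. So we can list $\cU$ as $u_1,\dots,u_q$ with $\rho_{m_i}(u_i)\le\gamma N$. Put $\omega(u_i)=i$, and $\omega=0$ off $\cU$.

Suppose that $s$ meets $u_i$ at a point $X$ that is not big, and that $s$ does not see $u_i$. Then $X$ contains some $u_j$ with $j>i$. At most $\gamma N$ such $s$ have $\abs X>m_i$, and at most $m_i(q-i)<\gamma N$ have $\abs X\le m_i$. Now let $u\notin\cU$. A failure at a point $X$ that is not big requires either $\abs X>m_0$, or $\abs X\le m_0$ and $X\cap\cU\ne\emptyset$. These account for at most $\gamma N$ and $m_0q<\gamma N$ lines, respectively.
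\end{proof}

Fix such an $\omega$ and a set $\cF$ of flags. Give $\C^\cS$ the Hermitian product with orthonormal basis $(e_u)$. For a line $s$ and $\tau>0$, let $\Pi_s(\tau)$ be the orthogonal projection onto the span of the vectors
\[
\sum_{u\in X\setminus\{s\}}\tau^{\omega(u)}e_u,\qquad(s,X)\in\cF\text{ good}.
\]
These vectors have disjoint supports. As $\tau\to\infty$, $\Pi_s(\tau)$ tends to the orthogonal projection $\Pi_s$ onto the span of the indicator vectors of the corresponding sets $\tp(s,X)$. Write $\Pi_s=\Delta_s+O_s$, where $\Delta_s$ is the diagonal part. Then $0\le\Delta_s\le1$, and
\begin{align}
&\Delta_s(u,u)\ge1/m_0&&\text{if $s$ sees $u$ and $(s,u\cap s)\in\cF$},\label{eq:diag}\\
&\textstyle\sum_s\abs{O_s(u,v)}\le1&&\text{for $u\ne v$, and this sum is $0$ if $\abs{u\cap v}>m_0$}.\label{eq:off}
\end{align}
Indeed, $O_s(u,v)\ne0$ requires that $s$ pass through $X=u\cap v$ and that $\abs X\le m_0$, and then $O_s(u,v)=1/(\abs X-1)$.

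\subsection{Vectors attached to lines}
For each line $u$, choose a point $P_u$ on $u$ of largest multiplicity. Call $u$ \emph{$\beta$-special} if it passes through two points of multiplicity at least $\beta N$.

\begin{prop}\label{prop:one}
For each $\beta\in(0,1)$ there is a constant $C$ with the following property. Let $(y_u)_{u\in\cS}$ be vectors in a complex vector space, and let $\cF$ be a set of flags. Assume:
\begin{enumerate}
\item[(a)] if $y_u\ne0$ and $u$ is not $\beta$-special, then $(s,u\cap s)\in\cF$ for at least $\beta N$ lines $s\notin P_u$;
\item[(b)] for each $s$, the sums $\sum_{u\in X\setminus\{s\}}y_u$ with $(s,X)\in\cF$ span a space of dimension at most $e$.
\end{enumerate}
Then the $y_u$ span a space of dimension at most $C(e+1)$.
\end{prop}
\begin{proof}
Use \S\ref{ss:proj} with $\gamma=\beta/3$, and let $r$ be the dimension of the span. As $\varphi$ runs over linear functionals, the vectors $(\tau^{-\omega(u)}\varphi(y_u))_u$ form an $r$-dimensional subspace of $\C^\cS$. By (b), $\Pi_s(\tau)$ has rank at most $e$ on this subspace. So the orthogonal projection $K(\tau)$ onto it satisfies $\tr K(\tau)\Pi_s(\tau)\le e$. Let $K$ be a limit point of $K(\tau)$ as $\tau\to\infty$. It is an orthogonal projection of rank $r$. We have $\tr K\Pi_s\le e$ for all $s$, and $K(u,u)=0$ if $y_u=0$.

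At most $4\delta^{-4}$ lines pass through two big points, and these include the $\beta$-special lines. Let $u$ be any other line with $y_u\ne0$. The only point on $u$ that can be big is $P_u$. By (a), Lemma \ref{lem:see} and \eqref{eq:diag}, we get $\sum_s\Delta_s(u,u)\ge\gamma N/m_0$. Now $0\le K(u,u)\le1$, and $\sum_uK(u,u)=\sum_{u,v}\abs{K(u,v)}^2=r$. Using \eqref{eq:off} and the Cauchy--Schwarz inequality,
\[
Ne\ge\sum_s\tr K\Pi_s\ge\frac{\gamma N}{m_0}\,(r-4\delta^{-4})-N\sqrt r.
\]
The claim follows.
\end{proof}

\subsection{Vectors attached to pairs of lines}
Let $\cP_m$ be the set of ordered pairs of distinct lines that meet in a point of multiplicity at most $m$.

\begin{prop}\label{prop:two}
For each $\beta\in(0,1)$ there are constants $\lambda\in(0,1)$, $m$ and $C$ with the following property. Let $y_{uv}=-y_{vu}$, for $u,v\in\cS$, be vectors spanning a space of dimension $z$. Let $r_u$ be the dimension of the span of the $y_{uv}$ with $u$ fixed. Let $\cT$ be a set of at least $\beta N$ lines. Assume:
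\begin{enumerate}
\item[(a)] if $r_u\ne0$, then each point on $u$ lies on at most $\lambda N$ lines of $\cT$;
\item[(b)] for each $s\in\cT$, the sums $\sum_{u\in X\setminus\{s\}}\sum_{v\in X'\setminus\{s\}}y_{uv}$, where $X,X'$ run over the points on $s$, span a space of dimension at most $e$.
\end{enumerate}
Then
\[
z\le C\Bigl(e+N^{-2}\sum_{(u,v)\in\cP_m}\min(r_u,r_v)\Bigr).
\]
\end{prop}
\begin{proof}
Use \S\ref{ss:proj} with $\gamma=\beta/9$, and let $\cF$ consist of all flags $(s,X)$ with $s\in\cT$. Put $\lambda=\gamma\delta^2/2$ and $m=m_0$.

Let $r_u\ne0$. By (a), at most $\gamma N$ lines of $\cT$ pass through big points on $u$. If $u\in\cT$, then (a) also gives $1\le\lambda N\le\gamma N$. So by Lemma \ref{lem:see}, all but $4\gamma N$ lines of $\cT$ see $u$. Consequently,
\begin{equation}\label{eq:both}
\sum_{s\in\cT}\Delta_s(u,u)\Delta_s(v,v)\ge\gamma N/m_0^2\qquad\text{whenever }r_u,r_v\ne0.
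\end{equation}

The tensors $(\tau^{-\omega(u)-\omega(v)}\varphi(y_{uv}))_{u,v}$ form a $z$-dimensional subspace of $\C^\cS\otimes\C^\cS$. Let $K(\tau)$ be the orthogonal projection onto it, and let $K$ be a limit point as $\tau\to\infty$. Then $K$ is an orthogonal projection of rank $z$ that commutes with the exchange of the two factors. As in the previous proof, (b) gives $\tr K(\Pi_s\otimes\Pi_s)\le e$ for $s\in\cT$.

View $K$ as a matrix indexed by the first factor, whose entries $K_{uv}$ are operators on the second factor. If $(f_i)$ is an orthonormal basis of the image of $K(\tau)$, then $K(\tau)_{uv}=\sum_if_i(u,\cdot)f_i(v,\cdot)^*$. This operator has rank at most $\min(r_u,r_v)$, and so the same is true of $K_{uv}$. Write $R=\sum_{\cP_m}\min(r_u,r_v)$, and let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert--Schmidt norms. For any operators $Y_s$ of operator norm at most $1$, \eqref{eq:off} gives
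\begin{equation}\label{eq:cross}
\sum_s\abs{\tr K(O_s\otimes Y_s)}\le\sum_{\cP_m}\|K_{vu}\|_1
\le\sum_{\cP_m}\sqrt{\min(r_u,r_v)}\,\|K_{vu}\|_2\le\sqrt{Rz}.
\end{equation}
By symmetry, the same bound holds with the two factors exchanged.

Finally, $\Pi_s\otimes\Pi_s=\Delta_s\otimes\Delta_s+O_s\otimes\Pi_s+\Delta_s\otimes O_s$. The diagonal entry of $K$ at $(u,v)$ vanishes unless $r_u,r_v\ne0$. Summing over $s\in\cT$, and using \eqref{eq:both} and \eqref{eq:cross}, we obtain
\[
Ne\ge\frac{\gamma N}{m_0^2}\,z-2\sqrt{Rz}.
\]
The claim follows.
\end{proof}

\section{Stable quotients}\label{s:stable}

We return to the quotients of $\B$. If $g\in S$ is homogeneous and $gM\ne0$, we regard $gM$ as a quotient of $\B$ through the map $y\mapsto gy$, lowering its degrees by $\deg g$. Consider the three invariants
\[
N(M)=\abs\cS,\qquad z(M)=\dim M_2,\qquad z^*(M)=\min_P\dim M^P.
\]
None of them increases when $M$ is replaced by $gM$.

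\begin{definition}
A quotient $M$ is \emph{$\eps$-stable} if $M_3\ne0$, $z^*(M)>0$, and for every $v\in V\setminus D$, each of the three invariants of $vM$ is greater than $1-\eps$ times the same invariant of $M$.
\end{definition}

\begin{thm}\label{thm:stable}
There are absolute constants $\eps_0>0$ and $z_0\geq1$ such that every $\eps_0$-stable quotient has $z(M)\le z_0$.
\end{thm}

The proof occupies \S\S\ref{ss:live}--\ref{ss:dead}. Let $M$ be $\eps$-stable, with invariants $N$, $z$ and $z^*$. We assume that $\eps$ is small and $z$ is large, in terms of absolute constants that do not depend on $\eps$, and we derive a contradiction. Since $z\le N^2$, the number $N$ is large as well.

Lines outside the support $\cS$ are central, so they may be dropped from the sums $x_X$. During the proof, all lines are taken from $\cS$, multiplicities are counted in $\cS$, and \S\ref{s:inc} is applied to $\cS$. Let $\Sigma\subset\cS$ be the nonempty set of live lines. By stability, each $v\notin D$ has kernel of dimension less than $\eps z$ on $M_2$. In particular, Lemma \ref{lem:id}(a) gives
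\begin{equation}\label{eq:abel}
\dim[\Cen(s),\Cen(s)]\le\eps z\qquad\text{for }s\in\Sigma.
\end{equation}
Note also that $x_X-x_s\in\Cen(s)$ for every flag $(s,X)$.

\subsection{Live lines are spread out}\label{ss:live}

\begin{lemma}\label{lem:spread}
There is an absolute constant $c_0\in(0,1)$ such that $\abs{\Sigma\setminus P}\ge c_0N$ for every point $P$.
\end{lemma}
\begin{proof}
We begin with two observations. First, no point $P$ lies on all live lines. Otherwise $M^P\subset[D,D]$, and Lemma \ref{lem:id}(c) gives $z^*(x_sM)=0$ for $s\in\Sigma$.

Second, let $s$ be live. Call a dead line $p$ \emph{single on $s$} if $s$ is the only live line through $s\cap p$. In that case $[x_p,x_s]\in[D,D]$ by \eqref{eq:hol}, so this bracket is killed by $V$. By \eqref{eq:jac},
\[
x_s[x_p,w]=x_p[x_s,w]-w[x_s,x_p]=0\qquad\text{for all }w\in V.
\]
Thus $p$ is not in the support of $x_sM$. By stability, fewer than $\eps N$ lines are single on $s$.

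Next we show that $\abs\Sigma\ge cN$ for an absolute $c>0$. Take $\gamma=1/10$, with $\delta$ and $m_0$ as in Lemma \ref{lem:ST}, and suppose that $\abs\Sigma<\gamma N/m_0$. Put $m=\gamma N/\abs\Sigma$. By Lemma \ref{lem:ST}, some live line $s$ has $\rho_m(s)\le\gamma N$. There are more than $(1-\gamma)N$ dead lines. Fewer than $\eps N$ are single on $s$. Of the rest, at most $m\abs\Sigma=\gamma N$ meet $s$ at points of multiplicity at most $m$, and at most $\gamma N$ at points of multiplicity in $(m,\delta N]$. Hence there is a point $Q$ with $\abs Q>\delta N$. Choose a live line $s'\notin Q$. The dead lines through $Q$ meet $s'$ in distinct points, so all but $\abs\Sigma$ of them are single on $s'$. Therefore $\delta N-2\abs\Sigma<\eps N$. For $\eps\le\delta/2$ we may thus take $c=\min(\gamma/m_0,\delta/4)$.

Now suppose that $\abs{\Sigma\setminus P}<cN/16$ for some $P$. Then $\abs{\Sigma\cap P}\ge cN/2$. A dead line $p\notin P$ meets the lines of $\Sigma\cap P$ in distinct points, so it is single on all but $\abs{\Sigma\setminus P}$ of them, and hence on at least half of them. By averaging, fewer than $2\eps N$ dead lines miss $P$. For $\eps\le c/32$, we conclude that
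\[
N'=\abs{\cS\setminus P}<cN/8\le\abs{\Sigma\cap P}/4.
\]
A line $u\notin P$ has zero bracket with all but $N'$ of the lines $s\in P$, since a nonzero bracket requires a third line through $u\cap s$. By Lemma \ref{lem:id}(a), each bracket $[x_u,x_{u'}]$ with $u,u'\notin P$ is therefore killed by $x_s$ for at least half of the lines $s\in\Sigma\cap P$. Choose a basis of $M^P$ among these brackets. By averaging, some live $x_s$ kills at least half of this basis.

If $\dim M^P=z^*$, then $z^*(x_sM)\le z^*/2$. Otherwise, Lemma \ref{lem:MP}(b) gives $z\le z^*+\dim M^P\le2\dim M^P$, and so $z(x_sM)\le3z/4$. Both conclusions contradict stability. So $c_0=c/16$ works.
\end{proof}

\subsection{Many lines have brackets of large rank}

\begin{lemma}\label{lem:wide}
There is an absolute constant $c_1\in(0,1)$ such that the set $\cW=\{u: r_u\ge c_1z\}$ satisfies $\abs{\cW\setminus P}\ge c_1N$ for every point $P$.
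\end{lemma}
\begin{proof}
Let $\lambda$ be the constant of Proposition \ref{prop:two} for $\beta=c_0$, and let $P_1$ be a point lying on the largest number of live lines.

Suppose first that no point lies on more than $\lambda N$ lines of $\Sigma\setminus P_1$. Apply Proposition \ref{prop:two} with $\cT=\Sigma\setminus P_1$ and $y_{uu'}=[x_u,x_{u'}]$. By \eqref{eq:abel}, we may take $e=\eps z$.

Otherwise there are two distinct points, each on more than $\lambda N$ live lines. By Lemma \ref{lem:MP}(b), one of them, say $Q$, has $\dim M^Q\ge z/2$. Apply Proposition \ref{prop:two} with $\beta=\lambda$ and $\cT=\Sigma\cap Q$. Take $y_{uu'}=[x_u,x_{u'}]$ if $u,u'\notin Q$, and $y_{uu'}=0$ otherwise. Hypothesis (a) holds for large $N$, since a point other than $Q$ lies on at most one line of $\cT$. For $s\in Q$ and a point $X\ne Q$ on $s$, the set $X\setminus\{s\}$ is disjoint from $Q$. So hypothesis (b) again holds with $e=\eps z$.

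In either case, for small $\eps$, there are absolute constants $c\in(0,1)$ and $m$ with
\[
\sum_{(u,u')\in\cP_m}\min(r_u,r_{u'})\ge cN^2z.
\]
Put $c_1=c/8$. Since $r_u\le z$, at least $cN^2/2$ pairs in $\cP_m$ have both lines in $\cW$. For any point $P$, at most $m^2$ of these pairs have both lines through $P$, and at most $2N\abs{\cW\setminus P}$ do not. For large $N$ the lemma follows.
\end{proof}

\subsection{Many points are dead}\label{ss:dead}
Two live lines through a live point have nearly the same centralizer.

\begin{lemma}\label{lem:level}
Let $X$ be a live point and $u\in X$.
\begin{enumerate}
\item[(a)] If $u$ is dead, then $r_u\le\eps z$.
\item[(b)] If $s\in X$ is live, then $\dim[x_u,\Cen(s)]\le2\eps z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:id}(b), $x_X[x_u,w]=x_u[x_X,w]$ for all $w$. The kernel of $x_X$ on $M_2$ has dimension at most $\eps z$, which gives (a). For (b), note that $x_X\in\Cen(s)$. By \eqref{eq:abel}, the space $x_X[x_u,\Cen(s)]=x_u[x_X,\Cen(s)]$ has dimension at most $\eps z$.
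\end{proof}

\begin{lemma}\label{lem:d}
The dimension $d$ of $V/D$ is bounded by an absolute constant.
\end{lemma}
\begin{proof}
Put $\beta=c_1/8$. Let $u$ be a live line that is not $\beta$-special, and let
\[
\Lambda=\{s\in\cW\setminus P_u: \text{the point $u\cap s$ is live}\}.
\]
We claim that $\abs\Lambda<4\beta N$. Suppose not. By Lemma \ref{lem:level}(a), each $s\in\Lambda$ is live. By Lemma \ref{lem:level}(b), both $[x_u,\Cen(s)]$ and $[x_s,\Cen(u)]$ have dimension at most $2\eps z$. Since $\Cen(u)$ has codimension $r_u$ in $V$, the second bound gives
\begin{equation}\label{eq:low}
r_u\ge r_s-2\eps z\ge(c_1-2\eps)z.
\end{equation}
We use the first bound to apply Proposition \ref{prop:one} with $e=2\eps z$. There are two cases.

If every point lies on fewer than $2\beta N$ lines of $\Lambda$, take $y_p=[x_u,x_p]$, and let $\cF$ consist of the flags $(s,X)$ with $s\in\Lambda$. Each line $p$ has $\abs{\Lambda\setminus P_p}\ge2\beta N$, so the hypotheses hold.

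Otherwise some point $Q$ lies on at least $2\beta N$ lines of $\Lambda$. Then $Q\ne P_u$, and $u\notin Q$ because $u$ is not $\beta$-special. Take $y_p=[x_u,x_p]$ for $p\notin Q$, and $y_p=0$ for $p\in Q$. Let $\cF$ consist of the flags $(s,X)$ with $s\in\Lambda\cap Q$. For $p\notin Q$, the point $P_p$ lies on at most one line through $Q$, so hypothesis (a) holds. Hypothesis (b) holds because $X\setminus\{s\}$ is disjoint from $Q$ when $X\ne Q$. By Lemma \ref{lem:MP}(a), the $y_p$ still span $[x_u,V]$.

In both cases $r_u\le C(2\eps z+1)$, with $C$ absolute. This contradicts \eqref{eq:low} for small $\eps$ and large $z$, and proves the claim.

By the claim and Lemma \ref{lem:wide}, at least $4\beta N$ lines $s\notin P_u$ meet $u$ in a dead point. Apply Proposition \ref{prop:one} to the classes $y_p$ of the $x_p$ in $V/D$, with $\cF$ the set of flags $(s,X)$ for which $X$ is dead. For such a flag, $\sum_{p\in X\setminus\{s\}}y_p=-y_s$. So we may take $e=1$.
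\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Choose $u\in\cW$. For a live line $s$, the space $\Cen(s)\cap D$ has codimension at most $d$ in $\Cen(s)$. By Lemma \ref{lem:id}(d), $x_s$ kills $[x_u,\Cen(s)\cap D]$. Hence $\dim[x_u,\Cen(s)]\le d+\eps z$. Apply Proposition \ref{prop:one} with $\beta=c_0$ and $y_p=[x_u,x_p]$, and with $\cF$ the set of flags $(s,X)$ for which $s$ is live. Its hypothesis (a) holds by Lemma \ref{lem:spread}. We get
\[
c_1z\le r_u\le C(d+\eps z+1),
\]
with $C$ absolute. By Lemma \ref{lem:d}, this is impossible for small $\eps$ and large $z$.
\end{proof}

\subsection{Reduction to one component}
A quotient $M$ is \emph{level of degree $k$} if it has finite length and its socle lies in degree $k$. Any nonzero space $\Phi$ of functionals on $\B_k$ defines such a quotient: divide $\B$ by the homogeneous elements $y$ for which $\Phi$ vanishes on $(Sy)_k$. If $M$ is level of degree $k$ and $gM\ne0$, then $gM$ is level of degree $k-\deg g$.

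From now on, put
\[
\eps=\min(\eps_0,1/z_0,1/2),\qquad\kappa=\lfloor5\eps^{-1}\log n\rfloor+1.
\]

\begin{thm}\label{thm:reduce}
Let $M$ be level of degree $k\ge\kappa+3$. There are a product $g$ of at most $\kappa$ linear forms and a component $L$ such that $gM\ne0$ and $T(gM)\subset L$.
\end{thm}
\begin{proof}
As long as $z^*(M)>0$ and $M$ is not $\eps$-stable, replace $M$ by $vM$, where $v\notin D$ violates stability. During the first $\kappa$ steps the module stays level of degree at least $3$, so $M_3\ne0$. The integer $N(M)z(M)z^*(M)$ starts at no more than $n^5$, and each step multiplies it by at most $1-\eps$. Since $n^5(1-\eps)^\kappa<1$, the process stops after at most $\kappa$ steps.

If it stops with $z^*(M)=0$, then $T(M)$ is isotropic by Lemma \ref{lem:MP}(c). Otherwise $M$ is $\eps$-stable, hence $\eps_0$-stable, and $z(M)\le z_0$ by Theorem \ref{thm:stable}. Each $v\notin D$ then has kernel of dimension less than $\eps z_0\le1$ on $M_2$. So $T(M)$ is isotropic by Lemma \ref{lem:LY}. An isotropic subspace of dimension at least two lies in a component.
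\end{proof}

\section{The Chen ranks formula}\label{s:proof}

We now deduce Theorem \ref{main}, by applying Theorem \ref{thm:reduce} twice. The first application controls the cokernel of $\Psi$, and the second controls its kernel. If there are no components, Theorem \ref{thm:reduce} already shows that $\B_k=0$ for $k\ge\kappa+3$. So assume that there is at least one. Put
\[
j=\kappa+2,\qquad\bb=\bigcap_L\p_L,\qquad J_L=\bigcap_{L'\ne L}\p_{L'}.
\]

\subsection{Separating the components}

\begin{prop}\label{prop:interp}
The map $S_j\to\bigoplus_L(S/\p_L)_j$ is onto.
\end{prop}
\begin{proof}
Otherwise there are functionals $f_L$ on $S_j$, not all zero, such that $f_L$ vanishes on $(\p_L)_j$ and $\sum_Lf_L=0$. Let $R_L$ be the quotient of $S$ by the homogeneous $g$ for which $f_L$ vanishes on $(gS)_j$. If $f_L\ne0$, this is an Artinian quotient of $S/\p_L$ with socle in degree $j$. By \eqref{eq:emb}, there are maps $\B\to(V/U_L)\otimes R_L$. Let $M(L)$ be their images, and let $M$ be the image of $\B$ in the direct sum.

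Suppose that $\deg g<j$ and that $g$ is nonzero in $R_L$. Choose $v\in V$ with $gv\ne0$ in $R_L$, and $w\in V$ independent of $v$ modulo $U_L$. Then $g[v,w]$ maps to $\bar w\otimes gv-\bar v\otimes gw\ne0$. So $gM(L)\ne0$. Taking $g=1$, we see that $M\ne0$, and so $M$ is level of degree $j+1=\kappa+3$.

Take $g$ and a component $L_1$ as in Theorem \ref{thm:reduce}. Since $gM\ne0$, the element $g$ is nonzero in some $R_L$. For any such $L$, the module $gM(L)$ is a nonzero quotient of $gM$, so $0\ne T(gM(L))\subset L\cap L_1$. By Proposition \ref{prop:sep}(a), $L=L_1$. Thus exactly one $f_L$ is nonzero on $(gS)_j$. This contradicts $\sum_Lf_L=0$.
\end{proof}

It follows that
\begin{equation}\label{eq:part}
S_j=(J_L)_j+(\p_L)_j\quad\text{for each }L,\qquad\text{and}\qquad S_j=\sum_L(J_L)_j.
\end{equation}
Each map $\B\to\B(L)$ is onto, and $J_L$ kills $\B(L')$ for $L'\ne L$. So the first equality shows that $\Psi$ is onto in all degrees at least $j+2$.

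\subsection{The kernel of $\Psi$}
Put $k_0=2j+\kappa+3=3\kappa+7$.

\begin{prop}\label{prop:kill}
The submodule $\bb_{j+1}\B$ vanishes in all degrees $k\ge k_0$.
\end{prop}
\begin{proof}
Suppose that a functional $\varphi$ on $\B_k$ is nonzero on this submodule. The functionals $y\mapsto\varphi(hy)$, for $h\in\bb_{j+1}$, define a quotient $M$ that is level of degree $k-j-1\ge\kappa+3$. Take $g$ and $L$ as in Theorem \ref{thm:reduce}, and put $i=k-j-1-\deg g\ge j+2$. Since $\p_L$ kills $gM$,
\begin{equation}\label{eq:van}
\varphi(ghy)=0\qquad\text{for all }h\in\bb_{j+1}\text{ and }y\in(\p_L\B)_i.
\end{equation}
Since $gM\ne0$, we have $\varphi(ghy)\ne0$ for some $h\in\bb_{j+1}$ and $y\in\B_i=S_j\B_{i-j}$. By \eqref{eq:part} and \eqref{eq:van}, we may assume that $y=qy'$ with $q\in(J_L)_j$.

The element $hy'$ lies in $\p_L\B$ and has degree $i+1\ge4$. By Corollary \ref{cor:p2}, it is a sum of terms $vy''$ with $v\in U_L$ and $y''\in(\p_L\B)_i$. Now $qv\in\bb_{j+1}$, so $\varphi(g\cdot qv\cdot y'')=0$ by \eqref{eq:van}. Hence $\varphi(ghy)=0$, a contradiction.
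\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cK=\ker\Psi$ and $\B'=\bigoplus_L\B(L)$. We have an exact sequence
\[
0\longrightarrow\cK_{\ge j+2}\longrightarrow\B_{\ge j+2}\longrightarrow\B'_{\ge j+2}\longrightarrow0.
\]
The middle term is generated in degree $j+2$. The module $\B'$ has a linear resolution, and hence so does its truncation \cite{EG}. The long exact sequence for $\Tor^S(-,\C)$ shows that $\cK_{\ge j+2}$ is generated in degrees at most $j+3$.

Let $k\ge k_0$. Then $\cK_k=S_j\cK_{k-j}$. By Corollary \ref{cor:p2}, $\cK_{k-j}\subset U_L\B$ for every $L$. Using \eqref{eq:part} and Proposition \ref{prop:kill}, we find
\[
\cK_k\subset\sum_L(J_L)_jU_L\,\B_{k-j-1}\subset\bb_{j+1}\B_{k-j-1}=0.
\]
So $\Psi$ is bijective in all degrees $k\ge k_0$, and $k_0\le C\log n$ for an absolute constant $C$. The formula follows from \eqref{eq:three}.
\end{proof}

\begin{cor}\label{cor:reg}
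Let $\m$ be the maximal homogeneous ideal of $S$, and recall that $k_0=O(\log n)$.
\begin{enumerate}
\item The modules $H^0_\m(\B)$ and $H^1_\m(\B)$ vanish in degrees at least $k_0$, and $\reg\B\le k_0$.
\item The ideal $\bb$ of $\RR^1(\A)$ is generated in degrees at most $\kappa+3$, and it agrees with $\ann\B$ in degrees at least $k_0-2$.
\end{enumerate}
\end{cor}
\begin{proof}
The kernel and cokernel of $\Psi$ have finite length, and each $\B(L)$ has depth at least two. So this kernel and cokernel are $H^0_\m(\B)$ and $H^1_\m(\B)$. Moreover, $\B_{\ge k_0}\cong\B'_{\ge k_0}$ has a linear resolution. This proves (1). By Proposition \ref{prop:interp}, $S/\bb$ agrees with $\bigoplus_LS/\p_L$ in degrees at least $j$, so $\reg\bb\le j+1$. Finally, $\ann\B\subset\bb$ and $\bb\B\subset\cK$.
\end{proof}

\section{Discussion and examples}\label{s:disc}

\subsection{Matroids}
For a simple matroid, call the elements lines and the rank two flats points. Define $I_2$, $\B$ and the components as in \S\ref{s:mod}. Apart from Lemma \ref{lem:ST}, the construction of $\Psi$ and the proof of its bijectivity use only that two lines lie on exactly one point. If all multiplicities are at most $\mu$, then Lemma \ref{lem:ST} holds trivially, with $\delta=\gamma$ and $m_0=\mu$, for every subset of the lines. This proves Theorem \ref{matroid}(1). The next example proves part (2).

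\begin{example}\label{ex:five}
Let $\Gamma=\F_5^m$. Take as lines the elements of three disjoint copies of $\Gamma$, which we call \emph{classes}. The triple points are the triples $\{a,b,c\}$, one from each class, with $a+b+c=0$. All other points are double. A \emph{subnet} is a set of lines that meets all three classes and contains every triple point that it meets twice. The subnets are the triples of cosets $(a+\Gamma',b+\Gamma',c+\Gamma')$ of a subgroup $\Gamma'$, with $a+b+c=0$. Let $\sigma$ be their number, and put $k=m+2$.

We first bound the right side of \eqref{eq:chen}. Apply Lemma \ref{lem:LY} to $\B(L)$, for a component $L$. There are at least three blocks, and each point of $\cX$ meets all of them. So there are exactly three blocks, $\dim L=2$, and $\cX$ consists of triple points contained in $\cS$. Two lines in the same class meet in a double point, so they lie in the same block. Hence the blocks are the intersections of $\cS$ with the classes. It follows that $\cS$ is a subnet and determines $L$. The right side of \eqref{eq:chen} is therefore at most $(k-1)\sigma$.

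Next we decompose $\B_k$. It is spanned by the elements $x_{u_3}\cdots x_{u_k}[x_{u_1},x_{u_2}]$, which vanish if all the $u_i$ lie in one class. To any other $k$-tuple we attach a \emph{type} with two entries. The first is the subnet that the tuple generates. For the second, map $\Z^k$ onto $\Z^3/\Z(1,1,1)$ by sending the $i$-th basis vector $e_i$ to the basis vector of the class of $u_i$. The kernel is isomorphic to $\Z^m$, and $e_i\mapsto u_i$ maps it to $\F_5^m$. The second entry is the determinant of this map, which is an element of $\F_5$ well defined up to sign.

The type does not depend on the order of the tuple. It is also unchanged when two lines of a triple point are replaced by two other lines of that point. Indeed, replacing $(a,b)$ by $(b,c)$ amounts to the change of basis $(e_1,e_2)\mapsto(e_2,-e_1-e_2)$. So the relations \eqref{eq:jac} and \eqref{eq:hol} respect types, and $\B_k$ is the direct sum of its parts of each type.

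Let $L$ be the isotropic plane of vectors that are constant on each class and have sum zero. Let $\xi,\xi'\in V/U_L$ be the images of lines from the first two classes. The elements $\xi^i\xi'^{\,m-i}[\xi,\xi']$, for $0\le i\le m$, form a basis of $\B(L)_k$. Given a subnet as above, choose generators $g_1,\dots,g_m$ of $\Gamma'$. The tuples
\[
a,\ b,\ a+g_1,\dots,a+g_i,\ b+g_{i+1},\dots,b+g_m\qquad(0\le i\le m)
\]
all generate that subnet and have determinant $\pm\det(g_1,\dots,g_m)$. They map onto the basis of $\B(L)_k$, so the part of this type has dimension at least $k-1$. For $\Gamma'=\Gamma$, both determinants $\pm1$ and $\pm2$ occur. Hence
\[
\dim\B_k\ge(k-1)(\sigma+1),
\]
and the Chen ranks formula fails at $k=m+2$.
\end{example}

\subsection{Is there a uniform threshold?}\label{ss:uniform}
For $m\ge3$, the matroids of Example \ref{ex:five} have no complex realization, by the classification of $3$-nets that realize a group \cite{KNP}. So Suciu's original conjecture may still hold with $4$ replaced by a larger absolute constant. Since these matroids satisfy Lemma \ref{lem:ST}, a proof would have to use more than incidence bounds of that kind.

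A uniform threshold for $\Psi$ would also restrict the structure of all $3$-nets. Recall that $\A$ is a $3$-net if it is divided into three classes, and each point that meets two classes lies on exactly one line of each class. Subnets are defined as in Example \ref{ex:five}.

\begin{prop}
If $\A$ is a $3$-net and $\Psi$ is onto in degree $k\geq2$, then some set of at most $k$ lines of $\A$ is contained in no proper subnet.
\end{prop}
\begin{proof}
For each subnet $\cN$, the differences of the indicator vectors of its three classes span an isotropic plane. This plane lies in a component $L_\cN$. By \eqref{eq:crit}, $L_\cN\ne L_\A$ when $\cN$ is proper. Identify the modules of all these planes by means of the three classes. We obtain surjections $\psi_\cN$ from $\B_k$ onto a fixed space of dimension $k-1$, and $\psi_\cN$ factors through $\B(L_\cN)_k$.

On an element $x_{u_3}\cdots x_{u_k}[x_{u_1},x_{u_2}]$, the map $\psi_\cN$ agrees with $\psi_\A$ if all the $u_i$ lie in $\cN$, and it vanishes otherwise. All the maps vanish if the $u_i$ lie in one class. Suppose that every $k$-tuple lies in a proper subnet. Then $\sum_\cN\mu(\cN,\A)\psi_\cN=0$, where $\mu$ is the M\"obius function of the poset of subnets. This relation is nontrivial on $\B(L_\A)_k$, so $\Psi$ is not onto in degree $k$.
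\end{proof}

We do not know whether all $3$-nets in the complex plane are generated by a bounded number of lines.

\end{document}
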